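\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bS}{\mathbb S}
\newcommand{\bU}{\mathbb U}
\newcommand{\bJ}{\mathbb J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\PD}{\mathfrak P_{\mathrm{Digraphs}}}
\newcommand{\PF}{\mathfrak P_{\mathrm{fin}}}
\newcommand{\maj}{\Sigma_{\mathrm{maj}}}
\newcommand{\ab}{\mathrel{\trianglelefteq}}

\title{Below the Submaximal Digraphs in the Primitive Positive Constructability Poset}
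\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky and Starke determined the top three layers of the poset of finite digraphs ordered by primitive positive constructability. We determine the fourth. In particular, the lower covers of the transitive tournament $T_3$ are its products with the directed cycles of prime length and one further digraph $W$, a union of two oriented paths. Every digraph strictly below $T_3$ is below one of these. We also determine the lower covers of $T_3$ among all finite structures. Finally, we show that both posets contain infinite ascending chains and that neither is a lattice. This answers the three questions posed by Bodirsky and Starke.
\end{abstract}

\section{Introduction}
A finite relational structure $\bA$ \emph{pp constructs} a finite structure $\bB$, written $\bA\le\bB$, if $\bB$ is homomorphically equivalent to a structure on some power $A^d$ whose relations have primitive positive (pp) definitions in $\bA$. This notion is due to Barto, Opr\v{s}al, and Pinsker~\cite{BOP}, and it captures the gadget reductions between constraint satisfaction problems. We write $\bA\equiv\bB$ if $\bA\le\bB\le\bA$. Factoring by $\equiv$ gives a poset $\PF$, in which the digraphs form a subposet $\PD$.

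Let $P_k$ and $C_k$ be the directed path and the directed cycle on $k$ vertices, and let $T_3=(\{0,1,2\};<)$. The top element of $\PD$ is $P_1$, and its only lower cover is $P_2$. Bodirsky and Starke~\cite{BS} proved that every other digraph lies below $T_3$ or below $C_p$ for a prime $p$, and that these are the lower covers of $P_2$. They asked for the lower covers of $T_3$, whether $\PD$ has infinite ascending chains, and whether it is a lattice.

In this article we extend their classification by one layer (Theorem~\ref{thm:main} and Figure~\ref{fig:main}). The new layer consists of
\begin{itemize}
\item the cycles $C_{pq}$, for distinct primes $p$ and $q$;
\item the direct products $C_p\times T_3$, for $p$ prime;
\item the disjoint union $W$ of the two oriented paths
\begin{align*}
Q&\colon\quad a_0\to a_1\to b_2\leftarrow b_1\to a_2\to a_3\to a_4,\\
Q'&\colon\quad a'_0\to a'_1\to a'_2\to b'_3\leftarrow b'_2\to a'_3\to a'_4.
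\end{align*}
\end{itemize}
We then find the lower covers of $T_3$ in the whole of $\PF$ (Theorem~\ref{thm:fin}), and settle the other two questions for both posets (Theorem~\ref{thm:order}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=1.05]
\node (p1) at (2.5,3.2) {$P_1$}; \node (p2) at (2.5,2.3) {$P_2$};
\node (t) at (1,1.3) {$T_3$}; \node (c2) at (2.5,1.3) {$C_2$};
\node (c3) at (4,1.3) {$C_3$}; \node at (4.8,1.3) {$\dots$};
\node (w) at (0,0) {$W$}; \node (t2) at (1.1,0) {$C_2\times T_3$};
\node (t3) at (2.3,0) {$C_3\times T_3$}; \node at (3.2,0) {$\dots$};
\node (c6) at (4,0) {$C_6$}; \node at (4.8,0) {$\dots$};
\path (p1) edge (p2) (p2) edge (t) edge (c2) edge (c3)
(t) edge (w) edge (t2) edge (t3)
(c2) edge (t2) edge (c6) (c3) edge (t3) edge (c6);
\end{tikzpicture}
\caption{The top four layers of $\PD$.}\label{fig:main}
\end{figure}

\subsection*{Related work}
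The closest result is due to Meyer and Starke~\cite{MS}. They showed that the lower covers of $P_2$ in $\PF$ are $T_3$ and one structure $\bS(G)$ for each finite simple group $G$; the three-element case had been treated by Vucaj and Zhuk~\cite{VZ}. Lower parts of $\PF$ have been described within special classes: two-element structures~\cite{BV}, their products~\cite{Olsak}, multisorted two-element structures with binary relations~\cite{BKap}, and disjoint unions of cycles~\cite{BSV}. The position of the cycles $C_{pq}$ is known from~\cite{BSV}, so the substance of Theorem~\ref{thm:main} is the part about $T_3$.

As in~\cite{BS,MS}, we match each lower cover with a minor condition that it violates. We use a variant of the absorption of Barto and Kozik~\cite{BK}. The induction in Lemma~\ref{lem:walks} is modelled on Kazda's proof that Maltsev digraphs have a majority polymorphism~\cite{Kazda}.

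\section{Minor conditions}
We allow any finite nonempty set $X$ as the arity of an operation $f\colon A^X\to A$. For $\sigma\colon X\to Y$, the \emph{minor} $f_\sigma$ is given by $f_\sigma(u)=f(u\circ\sigma)$. A \emph{minor condition} is a finite set of identities $f_\sigma=g_\tau$. A structure \emph{satisfies} it if the symbols can be interpreted by polymorphisms so that the identities hold. A \emph{minion homomorphism} is an arity-preserving map $\xi$ with $\xi(f_\sigma)=\xi(f)_\sigma$.

\begin{theorem}[\cite{BOP}]
For finite structures $\bA$ and $\bB$ the following are equivalent: $\bA\le\bB$; there is a minion homomorphism $\Pol(\bA)\to\Pol(\bB)$; every minor condition satisfied by $\bA$ is satisfied by $\bB$. Moreover, $\bA$ is equivalent to its core expanded by all singleton unary relations.
\end{theorem}

We may therefore assume, when convenient, that $\bA$ is \emph{idempotent}, i.e., that all its polymorphisms are. Let $\cV(\bA)$ be the class of finite nonempty algebras in the variety generated by $(A;\Pol(\bA))$. A structure whose domain is in $\cV(\bA)$ and whose relations are subuniverses of powers has a pp construction in $\bA$. The polymorphisms of arity $X$ form the free algebra on $X$, and the maps $f\mapsto f_\sigma$ are homomorphisms.

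The meet of $\bA$ and $\bB$ in $\PF$ is the structure $\bA\otimes\bB$ on $A\times B$ whose polymorphisms are the pairs of polymorphisms, acting componentwise. It satisfies a minor condition if and only if both factors do. For digraphs we have $H\otimes H'\le H\times H'$.

\begin{example}
The Maltsev condition $\Sigma_M$ is $m(x,y,y)=m(y,y,x)=m(x,x,x)$. The majority condition $\maj$ is $m(x,x,y)=m(x,y,x)=m(y,x,x)=m(x,x,x)$.
\end{example}

\begin{lemma}[\cite{BS}]\label{lem:BS}
If a finite digraph $H$ violates $\Sigma_M$, then $H\le T_3$.
\end{lemma}

\begin{example}
If a group $G$ acts on $X$, an operation $f$ of arity $X$ is \emph{$G$-invariant} if $f_g=f$ for all $g\in G$. It is \emph{symmetric} if it is invariant under all permutations. For a nontrivial finite group $G$, let $X_G$ be the disjoint union of the $G$-sets $G/M$, where $M$ ranges over the maximal subgroups. Let $\bS(G)$ be the structure on $X_G$ whose relations are the graphs of the elements of $G$, and let $\Sigma_G$ ask for a $G$-invariant operation of arity $X_G$. For $G=\Z_p$ with $p$ prime we have $\bS(G)\equiv C_p$, and $\Sigma_G$ is the cyclic condition $\Sigma_p$.
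\end{example}

The following facts are essentially from~\cite{MS}. We include short proofs.

\begin{lemma}\label{lem:groups}
Let $G$ be a finite simple group and $K$ a finite group.
\begin{enumerate}[label=(\alph*)]
\item If $G$ fixes no point of a $G$-set $T$, then $\bS(G)$ has no $G$-invariant polymorphism of arity $T$.
\item A finite structure $\bA$ violates $\Sigma_G$ if and only if $\bA\le\bS(G)$.
\item Let $K$ act on $T$ so that every subgroup with a quotient isomorphic to $G$ fixes a point. Then $\bS(G)$ has a $K$-invariant polymorphism of arity $T$.
\item $\bS(G)$ satisfies $\Sigma_M$, $\maj$, and $\Sigma_{G'}$ for every finite simple $G'\not\cong G$.
\item If $\bA$ satisfies $\Sigma_{G'}$ for every simple quotient $G'$ of a subgroup of $K$, then every action of $K$ by automorphisms on an algebra $B\in\cV(\bA)$ has a fixed point.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There is an equivariant map $u\colon T\to X_G$. An invariant polymorphism would send $u$ to a fixed point, and $X_G$ has none.

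(b) If $\bA$ violates $\Sigma_G$, then the free algebra on $X_G$ is a $G$-set without fixed points, so it has equivariant maps to and from $X_G$. The converse follows from (a).

(c) Let $G\times K$ act on $X_G^T$ by $(g,k)u=guk^{-1}$, and on $X_G$ through $G$. We need an equivariant map $X_G^T\to X_G$. It exists if the stabiliser $L$ of each $u$ projects to a proper subgroup of $G$. Suppose that $L$ projects onto $G$. Then $L\cap G$ is a proper normal subgroup of $G$, hence trivial. So the projection of $L$ to $K$ has $G$ as a quotient and fixes some $t\in T$. But then $G$ fixes $u(t)$, a contradiction.

(d) The operation $t(x,y,z)$ that returns $z$ if $x=y$ and $x$ otherwise is a Maltsev polymorphism, and $t(x,t(x,y,z),z)$ is a majority. For $\Sigma_{G'}$ use (c).

(e) We use induction on $|K|$. If $K$ has a proper nontrivial normal subgroup $N$, let $K/N$ act on the fixed points of $N$. If $K$ is simple, all its maximal subgroups have fixed points, so there is an equivariant map $X_K\to B$. Apply a witness for $\Sigma_K$ to it.
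\end{proof}

By (e), applied to free algebras, a structure satisfies $\Sigma_G$ for all finite simple $G$ if and only if it has symmetric polymorphisms of all arities. Our new condition asks for a binary operation that has a Maltsev operation in each of its arguments.

\begin{definition}
$\Sigma_W$ is the minor condition
\[f(x,y,z,z)=f(x,z,z,y)=c(x,y)=g(x,z,z,y)=g(z,z,x,y).\]
\end{definition}

Note that $\Sigma_M$ implies $\Sigma_W$: take $c(x,y)=f(x,y,z,w)=m(x,x,x)$ and $g(x,y,z,w)=m(x,y,z)$.

\section{The pp construction poset below $T_3$}
Let $\bB_k$ be the structure $(\{0,1\};\{0\},\{1\},\{0,1\}^k\setminus\{(1,\dots,1)\})$. Let $\cI(X)$ be the set of all families $F$ of subsets of $X$ such that $X\in F$ and $Y\cap Y'\ne\emptyset$ for all $Y,Y'\in F$. Identifying Boolean tuples with sets, we may view $\cI(X)$ as the set of polymorphisms of $\bB_2$ of arity $X$. The minor of $F$ along $\sigma$ is then
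\[\sigma F=\{Y\mid\sigma^{-1}(Y)\in F\}.\]
The next fact is well known.

\begin{lemma}
$T_3\equiv\bB_2$.
\end{lemma}
\begin{proof}
On $\{0,1\}^2$, the formula $x_2=1\wedge y_1=1\wedge(x_1,y_2)\ne(1,1)$ defines $T_3$ together with an isolated vertex. Conversely, send $f\in\Pol(T_3)$ to the family of all $Y$ such that $f$ has value $1$ on both tuples that are $1$ on $Y$ and constantly $0$, respectively $2$, elsewhere. Two disjoint members would yield $1<1$. So this is a minion homomorphism to $\Pol(\bB_2)$.
\end{proof}

\begin{lemma}\label{lem:product}
$C_p\times T_3\equiv C_p\otimes T_3$ for every prime $p$.
\end{lemma}
\begin{proof}
We have to show that $C_p\times T_3$ is below both factors. The vertices $(i,0)$ are those that start a directed walk with two edges, and on them the pattern $x\to\cdot\to\cdot\leftarrow y$ defines $C_p$. Next, $C_p\times T_3$ contains a walk $v_0\to v_1\to w\leftarrow w'\to v_2\to v_3$. If $m$ witnessed $\Sigma_M$, then $m(v_1,w',w')\to m(w,w,v_2)$, so the vertices $m(v_i,v_i,v_i)$ would form a directed walk with three edges. There is no such walk, and Lemma~\ref{lem:BS} applies.
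\end{proof}

We can now state our results. The first is the main one.

\begin{theorem}\label{thm:main}
If a finite digraph $H$ has no pp construction in $T_3$, then $H\le W$ or $H\le C_p$ for some prime $p$. In $\PD$,
\begin{enumerate}
\item the lower covers of $T_3$ are precisely $W$ and the digraphs $C_p\times T_3$ for $p$ prime;
\item for $p$ prime, the lower covers of $C_p$ are precisely $C_p\times T_3$ and the cycles $C_{pq}$ for primes $q\ne p$.
\end{enumerate}
In both cases, every strictly smaller digraph is below one of the listed covers.
\end{theorem}

\begin{theorem}\label{thm:fin}
A finite structure has a pp construction in $T_3$ if and only if it satisfies $\Sigma_W$, $\maj$, and $\Sigma_G$ for all finite simple groups $G$. The lower covers of $T_3$ in $\PF$ are precisely $W$, $\bB_3$, and the structures $\bS(G)\otimes T_3$ for $G$ finite simple. Every finite structure strictly below $T_3$ is below one of them.
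\end{theorem}

\begin{theorem}\label{thm:order}
$\PD$ contains an infinite ascending chain. Moreover, there are two finite digraphs that have no least upper bound in $\PD$ and none in $\PF$.
\end{theorem}

\section{The lower covers and minor conditions}
We first explain what $\Sigma_W$ means for relations. Suppose that $c,f,g\in\Pol(\bA)$ witness $\Sigma_W$, and let $B\in\cV(\bA)$. We say that $D$ \emph{absorbs} $B$, and write $D\ab B$, if there are possibly empty subuniverses $D=D_0\subseteq\dots\subseteq D_k=B$ with
\[c(D_i,D_{i+1})\cup c(D_{i+1},D_i)\subseteq D_i\qquad\text{for all } i<k.\]
Here $c$ is fixed once and for all. The relation $\ab$ is transitive. It is preserved when both sides are replaced by their images or preimages under a homomorphism, or by their intersections with a subuniverse. If the relations in a pp definition are replaced by absorbing ones, then the new defined relation absorbs the old one. These facts are immediate, and we use them freely.

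Let $R$ be a nonempty subuniverse of $B\times B'$, and let $C$ be the quotient of $R$ by the join of the two projection kernels. The elements of $C$ are the connected components of $R$, viewed as a set of edges of a bipartite graph. There are natural surjective homomorphisms $\gamma$ and $\delta$ from the two projections of $R$ to $C$. Put
\[R^\square=\{(x,y)\mid\gamma x=\delta y\}.\]
Here and below, an equation between values of partial maps includes the assertion that they are defined.

\begin{lemma}\label{lem:abs}
In this setting the following hold.
\begin{enumerate}[label=(\alph*)]
\item Any two nonempty absorbing subuniverses of $B$ intersect. Hence there is a least one, which we denote by $\mu(B)$.
\item $R\ab R^\square$.
\item If $\bA$ is idempotent, every nonempty $D\ab B_0\times\dots\times B_k$ contains $\mu(B_0)\times\dots\times\mu(B_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
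(a) Let $(D_i)$ and $(D'_j)$ be the witnessing chains. If $x\in D_i\cap D'_{j+1}$ and $y\in D_{i+1}\cap D'_j$, then $c(x,y)\in D_i\cap D'_j$. By downward induction all sets $D_i\cap D'_j$ are nonempty.

(b) Applying $f$ to pairs $(x,y),(u,v),(u',v),(u',v')\in R$ gives $(c(x,u),c(y,v'))\in R$. Using $g$, we similarly get $(c(u,x),c(v',y))\in R$. Thus $R\ab R\circ R^{-1}\circ R$, and iterating this step leads to $R^\square$.

(c) Fix all coordinates but the $i$-th of a tuple in $D$. The values that complete it to a tuple in $D$ form a nonempty absorbing subuniverse of $B_i$, which contains $\mu(B_i)$. So we can change the coordinates one at a time.
\end{proof}

\begin{lemma}\label{lem:W}
A finite structure $\bA$ violates $\Sigma_W$ if and only if $\bA\le W$.
\end{lemma}
\begin{proof}
Write $W=(V,E)$, and suppose that $W$ satisfies $\Sigma_W$. We have $E^\square=E\cup\{(a_1,a_2),(a'_2,a'_3)\}$. The only vertex that starts a walk with steps in $E,E^\square,E,E$ is $a_0$. For the steps $E,E,E^\square,E$ it is $a'_0$. Both singletons absorb the corresponding set for $E,E^\square,E^\square,E$, contrary to Lemma~\ref{lem:abs}(a). So $W$ violates $\Sigma_W$, and so does every structure below it.

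Conversely, let $\bA$ be idempotent and violate $\Sigma_W$. Then $|A|>1$, so no polymorphism is constant. Let $s,t\colon E\to V$ be the source and target maps. Consider the digraph whose vertices are the polymorphisms of $\bA$ of arity $V$, and whose edges are the pairs $(h_s,h_t)$ for $h\in\Pol(\bA)$ of arity $E$. This is a free structure in the sense of~\cite{BBKO}. It has a pp construction in $\bA$, and $W$ maps to it via the projections. It remains to map each of its connected components $N$ to $W$.

Let $\lambda$ send the vertices of $Q$ with subscript $i$ to a variable $x_i$, and those of $Q'$ with subscript $i$ to a variable $y_i$. If $u\to v$ in $N$, then $u_\lambda$ does not depend on $x_4,y_4$, and $v_\lambda$ arises from $u_\lambda$ by raising all subscripts by one. Let $\ell(u)$ be the least subscript of a variable on which $u_\lambda$ depends. Then $\ell\colon N\to\{0,\dots,4\}$ increases by one along edges. If some $u_\lambda$ depends on variables with different subscripts, then all do, so $\ell\le3$ and $N\to P_4\to Q$. Otherwise there is a binary polymorphism $c$ such that
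\[u_\lambda=c(x_{\ell(u)},y_{\ell(u)})\qquad\text{for all }u\in N.\]
We call $\ell(u)$ the level of $u$.

Suppose that $N$ has no directed path from level $0$ to level $3$. Send the levels $0,3,4$ to $a_0,a_3,a_4$. Send a vertex of level $1$ to $a_1$ if it has an incoming edge, and to $b_1$ otherwise. Send a vertex of level $2$ to $a_2$ if it has an outgoing edge, and to $b_2$ otherwise. This is a homomorphism $N\to Q$. In the same way $N\to Q'$ if there is no directed path from level $1$ to level $4$.

So suppose that both paths exist, and let $(u,v)=(h_s,h_t)$ be the middle edge of the first. As $u$ has an incoming edge and $b_1\notin t(E)$, the operation $u$ does not depend on $b_1$. Likewise $v$ does not depend on $b_2$. Let $g(z_1,z_2,z_3,y)$ be the minor of $h$ with $z_1,z_2,z_3$ at the edges $(a_1,b_2),(b_1,b_2),(b_1,a_2)$ and $y$ at all others. Then $g(x,z,z,y)$ is the value of $u$ with $x$ at $a_1$, $z$ at $b_1$, and $y$ elsewhere. We may replace $z$ by $x$, so this value is $c(x,y)$. Using $v$ we get $g(z,z,x,y)=c(x,y)$. Symmetrically, the second path yields $f$ with $f(x,y,z,z)=f(x,z,z,y)=c(x,y)$. Hence $\bA$ satisfies $\Sigma_W$, a contradiction.
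\end{proof}

\begin{lemma}\label{lem:antichain}
Consider the conditions $\Sigma_W$, $\maj$, and $\Sigma_G$ for $G$ finite simple. The digraph $T_3$ satisfies all of them. The structures $W$, $\bB_3$, and $\bS(G)\otimes T_3$ violate exactly one each, namely $\Sigma_W$, $\maj$, and $\Sigma_G$, respectively. They form an antichain strictly below $T_3$.
\end{lemma}
\begin{proof}
Conjunctions are symmetric polymorphisms of $\bB_k$, and $\Sigma_W$ is witnessed by $x\wedge y$, $x\wedge(y\oplus z\oplus w)$, and $(x\oplus y\oplus z)\wedge w$. The Boolean majority preserves $\bB_2$ but not $\bB_3$. Order the vertices of $W$ as they are listed in the introduction. Then $\min$ and $\max$ are polymorphisms, so $W$ has a majority polymorphism and symmetric polymorphisms of all arities. The remaining claims about the conditions follow from Lemmas~\ref{lem:groups} and~\ref{lem:W}. Finally, $\bB_3\le\bB_2$ by identifying two variables, and $W\le T_3$ by Lemma~\ref{lem:BS}.
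\end{proof}

For digraphs, only some of these conditions are needed to characterise $T_3$.

\begin{theorem}\label{thm:digraph}
If a finite digraph $H$ satisfies $\Sigma_W$ and $\Sigma_p$ for all primes $p$, then $T_3\le H$.
\end{theorem}

The proof needs some terminology. A set $S\subseteq X$ \emph{supports} $F\in\cI(X)$ if $Y\in F\Leftrightarrow Y\cap S\in F$ for all $Y\subseteq X$. Supports belong to $F$, and they are closed under intersections and supersets. The formula for $\sigma F$ still defines an intersecting family containing the whole codomain when $\sigma$ is a partial map with $\dom\sigma\in F$, and $(\tau\sigma)F=\tau(\sigma F)$. If $S$ supports $F$, then $\sigma(S)$ supports $\sigma F$, and $\sigma F$ depends only on the restriction of $\sigma$ to $S$. We call $\sigma$ \emph{admissible} for $F$ if $\dom\sigma$ supports $F$.

Let $\bA$ be idempotent and satisfy $\Sigma_W$ and all $\Sigma_p$. Consider a digraph $H=(V,E)$ with $V\in\cV(\bA)$ and $E$ a subuniverse of $V^2$. Let $L_k\subseteq V^{k+1}$ be the set of its directed walks with $k$ edges. If $E\neq\emptyset$, then
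\[E^\square=\{(u,v)\mid ru=lv\}\]
for partial homomorphisms $r$ and $l$ onto the algebra $V'$ of components of $E$. The map $r$ is defined on the vertices with an outgoing edge, and $l$ on those with an incoming edge. A sequence $F_0,\dots,F_k\in\cI(V)$ is \emph{linked} if, for $1\le i\le k$, the map $r$ is admissible for $F_{i-1}$, the map $l$ is admissible for $F_i$, and $rF_{i-1}=lF_i$. If $E=\emptyset$, only the sequences with $k=0$ are linked.

\begin{lemma}\label{lem:walks}
There is a map $e\colon\cI(V)\to V$ with the following property. Let $F_0,\dots,F_k$ be linked, and let $D\ab L_k$ contain a walk from $X$ to $Y$ for all $X\in F_0$ and $Y\in F_k$. Then $(e(F_0),\dots,e(F_k))\in D$.
\end{lemma}
\begin{proof}
We use induction on $|V|$. Note that $D$ is always nonempty. If $E=\emptyset$, let $e$ be constant with value in $\mu(V)$. If $|V'|=|V|$, then $l$ and $r$ are bijections and $E$ is the graph of an automorphism of $V$. This automorphism preserves $\mu(V)$, so by Lemma~\ref{lem:groups}(e) it fixes some $z\in\mu(V)$. The first projection $L_k\to V$ is an isomorphism, so $(z,\dots,z)\in\mu(L_k)$. The constant map with value $z$ works.

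Now let $|V'|<|V|$. Put $V^\circ=\dom l\cap\dom r$ and $E'=\{(lv,rv)\mid v\in V^\circ\}$. We use primes for the objects belonging to $H'=(V',E')$. In particular, $e'$ is given by induction.

Suppose that both $l$ and $r$ are admissible for $F$. Then $V^\circ$ supports $F$. Hence $\dom r'=l(V^\circ)$ supports $lF$, and $\dom l'=r(V^\circ)$ supports $rF$. As $r'l$ and $l'r$ agree on $V^\circ$, the sequence $lF,rF$ is linked in $H'$. For $X\in lF$ and $Y\in rF$, the sets $l^{-1}(X)$ and $r^{-1}(Y)$ intersect, so $E'$ has an edge from $X$ to $Y$. Therefore $(e'(lF),e'(rF))\in E'$.

For arbitrary $F\in\cI(V)$, let $V_F$ be the set of all $v\in V$ such that
\begin{itemize}
\item $lv=e'(lF)$, if $l$ is admissible for $F$, and
\item $rv=e'(rF)$, if $r$ is admissible for $F$.
\end{itemize}
This is a subuniverse. It is nonempty by the previous paragraph and the surjectivity of $l$ and $r$. Choose $e(F)\in\mu(V_F)$.

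Let $F_0,\dots,F_k$ and $D$ be as in the statement. Form the sequence
\begin{equation}\label{eq:seq}
lF_0,\ lF_1,\ \dots,\ lF_k,\ rF_k,
\end{equation}
omitting the first or the last entry if the map in it is not admissible. If nothing remains, then $k=0$ and $e(F_0)\in\mu(V)\subseteq D$. Otherwise \eqref{eq:seq} is linked in $H'$, because consecutive entries have the form $lF_i,rF_i$. Say that it has $j+1$ entries.

On the walks with $k$ edges in $(V,E^\square)$, define the partial homomorphism
\[\Phi(v_0,\dots,v_k)=(lv_0,\dots,lv_k,rv_k),\]
with the same omissions. Its image is $L'_j$. By Lemma~\ref{lem:abs}(b) we have $D\cap\dom\Phi\ab\dom\Phi$, so $\Phi(D)\ab L'_j$. The first entry of~\eqref{eq:seq} is $lF_0$ or $rF_0$, and the last is $rF_k$ or $lF_k$. Members $X',Y'$ of these two entries thus pull back to sets $X\in F_0$ and $Y\in F_k$. A walk in $D$ from $X$ to $Y$ lies in $\dom\Phi$, and its image runs from $X'$ to $Y'$.

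By induction, $\Phi(D)$ contains the tuple obtained by applying $e'$ to~\eqref{eq:seq}. The fibre of $\Phi$ over this tuple is $V_{F_0}\times\dots\times V_{F_k}$. So $D$ meets this product in a nonempty absorbing subuniverse, and Lemma~\ref{lem:abs}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
We may assume that $H=(V,E)$ is a core. Apply Lemma~\ref{lem:walks}, with $\bA$ the expansion of $H$ by all singletons. Send $F\in\cI(X)$ to the operation $V^X\to V$ given by $u\mapsto e(uF)$. This assignment preserves minors. Suppose that $u_i\to v_i$ for all $i\in X$. Then $ru=lv$, so $uF,vF$ is linked. For $Y\in uF$ and $Y'\in vF$, an element of $u^{-1}(Y)\cap v^{-1}(Y')$ provides an edge from $Y$ to $Y'$. The lemma with $D=E$ gives $e(uF)\to e(vF)$. So we have a minion homomorphism $\Pol(\bB_2)\to\Pol(H)$.
\end{proof}

\section{Proof of the main result}
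\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T_3\not\le H$. By Theorem~\ref{thm:digraph}, $H$ violates $\Sigma_W$ or some $\Sigma_p$. By Lemmas~\ref{lem:W} and~\ref{lem:groups}(b), $H\le W$ or $H\le C_p$. If $H<T_3$, the latter implies $H\le C_p\times T_3$. By Lemmas~\ref{lem:product} and~\ref{lem:antichain}, the digraphs $W$ and $C_p\times T_3$ form an antichain strictly below $T_3$. Hence they are exactly its lower covers.

Now let $H<C_p$ be a core. If $H$ violates $\Sigma_M$, then $H\le C_p\times T_3$ by Lemma~\ref{lem:BS}. If it violates $\Sigma_q$ for a prime $q\ne p$, then $H\le C_p\times C_q\cong C_{pq}$. Suppose that neither happens. A core digraph with a Maltsev polymorphism is a directed path or a disjoint union of directed cycles~\cite{CEJN}. Paths satisfy $\Sigma_p$, so $H$ is a union of cycles. If a prime $q\neq p$ divided the length $n$ of one of them, a witness for $\Sigma_q$ applied to $q$ equally spaced vertices would give a cycle of length dividing $n/q$. This is impossible in a core. Hence $H=C_{p^j}$, with $j\ge1$. For $d=p^{j-1}$, all cycles of the permutation $(x_1,\dots,x_d)\mapsto(x_2,\dots,x_d,x_1+1)$ of $\Z_p^d$ have length $p^j$. So $C_p\le H$, as in~\cite{BSV}, a contradiction.

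Finally, $C_p\times T_3$ and the $C_{pq}$ are below $C_p$. Among $\Sigma_M$ and the $\Sigma_q$ with $q\ne p$, the digraph $C_p$ violates none, $C_p\times T_3$ violates only $\Sigma_M$, and $C_{pq}$ violates only $\Sigma_q$. So the listed digraphs form an antichain strictly below $C_p$.
\end{proof}

\section{Arbitrary finite structures}
For Theorem~\ref{thm:fin} we need a counterpart of Lemma~\ref{lem:W} for $\maj$, and a replacement for Theorem~\ref{thm:digraph}. In the next three statements, $\bA$ is idempotent, satisfies $\Sigma_W$, and has a symmetric polymorphism $s_j$ of each arity $j$.

\begin{lemma}\label{lem:B3}
If $\bA$ violates $\maj$, then $\bA\le\bB_3$.
\end{lemma}
\begin{proof}
The operations $p(x,y,z)=f(x,x,y,z)$ and $q(x,y,z)=g(x,y,z,z)$ satisfy $p(x,y,y)=x$, $p(x,x,y)=q(x,y,y)$, and $q(x,x,y)=y$. So the variety is congruence $3$-permutable~\cite{HM}, and hence congruence modular~\cite{Jonsson}. It has weak near-unanimity terms of all arities, so it is congruence meet-semidistributive~\cite{MM}. A modular meet-semidistributive lattice is distributive.

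Let $B$ be the free algebra on $x,y$, and let $R\subseteq B^3$ be generated by $(y,x,x)$, $(x,y,x)$, and $(x,x,y)$. By assumption $(x,x,x)\notin R$. Let $\eta_1,\eta_2,\eta_3$ be the projection kernels on $R$. The join of any two of them identifies the generators, so it is the total congruence. By distributivity, so is $\eta_1\vee(\eta_2\wedge\eta_3)$. Writing $R_{23}$ for the projection to the last two coordinates, Lemma~\ref{lem:abs}(b) gives $R\ab B\times R_{23}\ab B^3$.

Pick $a\in\mu(B)$. As in Lemma~\ref{lem:abs}(c), replacing any entry of a tuple of $R$ by $a$ gives a tuple of $R$. So $a\ne x$, and $R$ contains $\{a,x\}^3\setminus\{(x,x,x)\}$. Thus $\bB_3$ maps to $(B;\{a\},\{x\},R)$. Sending $x$ to $1$ and everything else to $0$ is a homomorphism back.
\end{proof}

Let $B\in\cV(\bA)$ and $F\in\cI(B)$. We call $F$ \emph{full} if no proper subuniverse supports it. A \emph{step} from $(B,F)$ is either a surjective homomorphism, or a \emph{restriction}, i.e., the identity on a supporting subuniverse $S$, viewed as a partial map from $B$ onto $S$. A step $\sigma$ with image $B_\sigma$ leads to the pair $(B_\sigma,\sigma F)$. A \emph{reduction} is a composition of consecutive steps, and we use the same notation for it. The domain of a reduction is a subuniverse that belongs to $F$, though it need not support $F$.

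\begin{lemma}\label{lem:confluence}
For any reductions $\sigma,\rho$ of $(B,F)$ there are reductions $\gamma$ of $(B_\sigma,\sigma F)$ and $\delta$ of $(B_\rho,\rho F)$ that lead to the same pair and satisfy
\[\{(\sigma b,\rho b)\mid b\in\dom\sigma\cap\dom\rho\}\ab\{(x,y)\mid\gamma x=\delta y\}.\]
\end{lemma}
\begin{proof}
If $\sigma$ and $\rho$ are single steps, then $\gamma$ and $\delta$ can be chosen as single steps. For two surjective homomorphisms this is Lemma~\ref{lem:abs}(b). For two restrictions, restrict both to the intersection. If $\sigma$ is a surjective homomorphism and $\rho$ is the restriction to $S$, let $\gamma$ be the restriction to $\sigma(S)$ and let $\delta=\sigma|_S$. In the last two cases the two relations are equal.

In general, the left-hand side is a relational product of inverted steps followed by steps. Whenever an inverted step is directly followed by a step, use the first paragraph to replace them by a step followed by an inverted step. The old product absorbs the new one. After finitely many replacements, all steps precede all inverted steps.
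\end{proof}

\begin{theorem}\label{thm:general}
If $\bA$ also has a majority polymorphism $m$, then $T_3\le\bA$.
\end{theorem}
\begin{proof}
We construct elements $e(B,F)\in B$, for all $B\in\cV(\bA)$ and $F\in\cI(B)$, such that
\begin{equation}\label{eq:nat}
\varphi(e(B,F))=e(B',\varphi F)\qquad\text{for every homomorphism }\varphi\colon B\to B'.
\end{equation}
This suffices. Indeed, send $F\in\cI(X)$ to the operation $u\mapsto e(A,uF)$. This assignment preserves minors, and the operation preserves every nonempty relation $R$ of $\bA$, by~\eqref{eq:nat} for the projections $R\to A$.

\medskip\noindent\emph{The construction.}
Suppose that $e$ is defined and satisfies~\eqref{eq:nat} for algebras with fewer than $n$ elements, and let $|B|=n$. The case $n=1$ is trivial. For $n>1$ and a nonzero congruence $\theta$, the value of $e$ at $B/\theta$ and the image of $F$ is a $\theta$-block $Z_\theta$. There are three cases.
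\begin{enumerate}[label=(\roman*)]
\item If $F$ is not full, restrict to the least supporting subuniverse and take the value of $e$ there.
\item If $F$ is full and $B$ is subdirectly irreducible, with least nonzero congruence $\theta$, let $e(B,F)=s_j(z_1,\dots,z_j)$, where $z_1,\dots,z_j$ lists $\mu(Z_\theta)$ without repetition. Thus $e(B,F)\in\mu(Z_\theta)$.
\item Otherwise, let $e(B,F)$ be the unique element common to all $Z_\theta$.
\end{enumerate}
In (iii) uniqueness is clear, and existence is proved below. Granting it, we check~\eqref{eq:nat}. It holds for isomorphisms, since $s_j$ is symmetric. For inclusions of proper subalgebras it holds by (i) and induction. For non-injective surjections it holds by (i) and induction if $F$ is not full. If $F$ is full, it holds because $e(B,F)\in Z_\theta$ for all nonzero $\theta$. Every homomorphism is a composition of such maps.

In the presence of a majority operation, pairwise intersecting congruence blocks have a common element. (For three or more blocks, apply $m$ to three elements obtained by leaving out three different blocks.) So we must show that any two of the $Z_\theta$ intersect. We prove a more general statement.

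For a reduction $\sigma$ of $(B,F)$ with $|B_\sigma|<n$, put $e_\sigma=e(B_\sigma,\sigma F)$ and $[\sigma]=\sigma^{-1}(e_\sigma)$. A \emph{continuation} of $\sigma$ is a reduction $\gamma\sigma$, where $\gamma$ is a reduction of $(B_\sigma,\sigma F)$. By~\eqref{eq:nat} we have $\gamma e_\sigma=e_{\gamma\sigma}$. Hence $[\sigma]\subseteq[\gamma\sigma]$, with equality if $\gamma$ is a restriction. We write $\sigma/\theta$ for $\sigma$ followed by the quotient map of a congruence $\theta$ of $B_\sigma$.

\medskip\noindent\textbf{Claim.} \emph{Let $\sigma,\rho$ be reductions of $(B,F)$ with $|B_\sigma|,|B_\rho|<n$, and suppose that $[\sigma]$ meets $\dom\rho$.
\begin{enumerate}[label=(\Alph*)]
\item $[\sigma]$ meets the domain of every continuation $\rho'$ of $\rho$.
\item If also $[\rho]$ meets $\dom\sigma$, then $[\sigma]$ meets $[\rho]$.
\end{enumerate}}

Part (B) for two quotient maps is what we need. We use induction on $|B_\sigma|+|B_\rho|$, proving (A) before (B) for each value of the sum. If $B_\sigma$ is neither trivial nor subdirectly irreducible, we fix nonzero congruences with $\theta_1\wedge\theta_2=0$ and put $\sigma_i=\sigma/\theta_i$. Then $[\sigma]=[\sigma_1]\cap[\sigma_2]$.

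\medskip\noindent\emph{Proof of (A).}
Surjective homomorphisms do not change the domain, and after the first non-bijective step the induction hypothesis applies. So we may assume that $\rho'$ is $\rho$ followed by one proper restriction. We may also assume that $\sigma F$ is full, since otherwise we restrict $\sigma$ and use induction. If $|B_\sigma|=1$, then $[\sigma]=\dom\sigma$ and $\dom\rho'$ both belong to $F$, so they meet. Let $|B_\sigma|>1$. By induction,
\begin{equation}\label{eq:star}
[\sigma/\theta]\text{ meets the domain of every continuation of }\rho,\text{ for all }\theta\ne0.
\end{equation}
Apply Lemma~\ref{lem:confluence} to $\sigma$ and $\rho'$. Let $R$ be the relation on its left-hand side, and put $\lambda=\delta\rho'$. Then $\gamma e_\sigma=e_\lambda$, and $\gamma\sigma=\lambda$ on $\dom\sigma\cap\dom\rho'$. Since $\sigma F$ is full, we may assume that $\gamma$ is the identity or starts with the quotient map of a nonzero congruence $\theta_0$.

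\emph{Case 1: $B_\sigma$ has a least nonzero congruence $\theta$.} The $\theta$-block $Z$ of $e_\sigma$ is contained in $\dom\gamma$. The first projection of $R$ absorbs $\dom\gamma$, and it meets $Z$ by~\eqref{eq:star}. So it contains $\mu(Z)$, and hence $e_\sigma$ by (ii). This is the assertion.

\emph{Case 2: Case 1 fails and $\gamma$ is the identity.} Put $\lambda_2=\lambda/\theta_2$. By~\eqref{eq:star}, both $[\sigma_1]$ and $[\sigma_2]$ meet $\dom\lambda$. As $\sigma$ and $\lambda$ agree on their common domain, the second fact says that $[\lambda_2]$ meets $\dom\sigma$. By (B) for the smaller pair $\sigma_1,\lambda_2$, there is $b\in[\sigma_1]\cap[\lambda_2]$. Then also $b\in[\sigma_2]$, so $b\in[\sigma]\cap\dom\rho'$.

\emph{Case 3: Case 1 fails and $\gamma$ starts with the quotient map of $\theta_0$.} By~\eqref{eq:star} there is an element in $[\sigma/\theta_0]\cap\dom\rho'$, and it lies in $[\lambda]\cap\dom\sigma$. Also by~\eqref{eq:star}, each $[\sigma_i]$ meets $\dom\lambda$. By (B) for the smaller pairs $\sigma_i,\lambda$, there are $b_i\in[\sigma_i]\cap[\lambda]$ for $i=1,2$. Pick $y\in\mu(\delta^{-1}(e_\lambda))$. The $R$-neighbours of $\sigma b_i$ form a nonempty absorbing subuniverse of $\delta^{-1}(e_\lambda)$, so $y$ is among them. Hence we may choose $b_1,b_2$ with $\rho b_1=\rho b_2=y$. Take $b_3\in[\sigma]\cap\dom\rho$ and put $b=m(b_1,b_2,b_3)$. Then $b\in[\sigma_1]\cap[\sigma_2]$ and $\rho b=y\in B_{\rho'}$. So $b\in[\sigma]\cap\dom\rho'$.

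\medskip\noindent\emph{Proof of (B).}
If $\sigma F$ is not full, let $\sigma'$ be $\sigma$ followed by a proper restriction. By (A) for the pair $\rho,\sigma$, the set $[\rho]$ meets $\dom\sigma'$, and we apply induction to $\sigma',\rho$. If $|B_\sigma|=1$, there is nothing to prove. So let $\sigma F$ be full and $|B_\sigma|>1$. By induction, $[\sigma/\theta]$ meets $[\rho]$ for all $\theta\ne0$.

If $B_\sigma$ is not subdirectly irreducible, take $b_i\in[\sigma_i]\cap[\rho]$ for $i=1,2$ and $b_3\in[\sigma]\cap\dom\rho$. Then $m(b_1,b_2,b_3)\in[\sigma]\cap[\rho]$.

Otherwise let $Z$ be the block of $e_\sigma$ for the least nonzero congruence. Take $\gamma,\delta$, and the left-hand side $R$ from Lemma~\ref{lem:confluence} for $\sigma,\rho$. Then $\gamma e_\sigma=\delta e_\rho$. If $\gamma$ is a bijection, every element of $[\rho]\cap\dom\sigma$ lies in $[\sigma]$. If not, fullness gives $Z\subseteq\gamma^{-1}(\delta e_\rho)$. The $R$-neighbours of $e_\rho$ in $Z$ then form a nonempty absorbing subuniverse of $Z$, which contains $e_\sigma$ by (ii). This proves the claim and the theorem.
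\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
The first statement follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:antichain}. Let $\bA<T_3$ be idempotent. If $\bA$ violates $\Sigma_W$, then $\bA\le W$. If it violates some $\Sigma_G$ with $G$ simple, then $\bA\le\bS(G)\otimes T_3$. Otherwise it violates $\maj$, and $\bA\le\bB_3$ by Lemma~\ref{lem:B3}. By Lemma~\ref{lem:antichain}, the listed structures are exactly the lower covers.
\end{proof}

Comparing Theorem~\ref{thm:digraph} with Lemma~\ref{lem:antichain} gives the following.

\begin{corollary}
Neither $\bB_3$ nor $\bS(G)\otimes T_3$, for $G$ nonabelian simple, is equivalent to a digraph.
\end{corollary}

\section{Ascending chains and joins}
We prove Theorem~\ref{thm:order} using two ways of adjoining a point to a structure. Let $\bA$ have finitely many relations, all nonempty. Let $*\notin A$, and let $P$ be $A$ or $\{*\}$. Consider the structure on $A\cup\{*\}$ with the unary relations $A$ and $\{*\}$, the relation $R\cup\{(*,\dots,*)\}$ for each relation $R$ of $\bA$, and
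\[\{(z,z',x,y)\mid z,z'\in P\Rightarrow x=y\}.\]
We call it $\bA^+$ if $P=A$, and $\bA^*$ if $P=\{*\}$. The first corresponds to the classical operation of adjoining a zero to an algebra.

Let $h$ be a polymorphism of either structure. The relation $z,z'\in P\Rightarrow x\in P$ is pp definable. So the sets $u^{-1}(P)$ with $h(u)\in P$ form a proper filter, and its least member $S(h)$ satisfies
\[h(u)\in P\iff u(S(h))\subseteq P.\]
It follows that $S(h_\sigma)=\sigma(S(h))$. The $4$-ary relation also shows that $h$ depends only on the coordinates in $S(h)$. This gives the following descriptions; conversely, all the operations described preserve the relations.
\begin{itemize}
\item A polymorphism of $\bA^+$ is a pair $(S,f)$, where $S$ is a nonempty set of coordinates and $f\in\Pol(\bA)$ has arity $S$. It sends $u$ to $f(u|_S)$ if $u(S)\subseteq A$, and to $*$ otherwise. Its minor along $\sigma$ is $(\sigma(S),f_\sigma)$.
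\item A polymorphism of $\bA^*$ is a pair $(S,(f_T)_{\emptyset\ne T\subseteq S})$, where $f_T\in\Pol(\bA)$ has arity $T$. It sends $u$ to $f_T(u|_T)$ for $T=S\cap u^{-1}(A)$, and to $*$ if this set is empty. Its minor along $\sigma$ consists of $\sigma(S)$ and the operations $(f_{S\cap\sigma^{-1}(T')})_\sigma$ for $\emptyset\neq T'\subseteq\sigma(S)$.
\end{itemize}

\begin{lemma}\label{lem:adjoin}
Let $\bA$ and $\bB$ be structures as above.
\begin{enumerate}[label=(\alph*)]
\item $\bA^+\le\bA$, and $\bA\le\bB$ implies $\bA^+\le\bB^+$.
\item $\bA^*\le\bB$ implies $\bA^*\le\bB^*$.
\item Each of $\bA^+$ and $\bA^*$ is equivalent to a finite digraph.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), restrict polymorphisms to $A$, respectively send $(S,f)$ to $(S,\xi(f))$, where $\xi$ is the given minion homomorphism. For (b), let $h|_T$ be the polymorphism of $\bA^*$ obtained from $h$ by substituting $*$ outside a nonempty set $T\subseteq S(h)$. We have $(h_\sigma)|_{T'}=(h|_{S(h)\cap\sigma^{-1}(T')})_\sigma$. So $h\mapsto(S(h),(\xi(h|_T))_T)$ is a minion homomorphism.

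For (c) we use a result of Bul\'in, Deli\'c, Jackson, and Niven~\cite[Theorem 1.4 and Section 4]{BDJN}. An identity is \emph{balanced} if the same variables occur on both sides. For every finite structure $\mathbb C$ with finitely many relations, all nonempty, they construct a digraph $\mathcal D(\mathbb C)$ that pp defines $\mathbb C$. It satisfies every idempotent set of balanced linear identities that holds both in $\mathbb C$ and in the path $\cdot\to\cdot\leftarrow\cdot\to\cdot$. This path satisfies all such sets, since it has minimum polymorphisms of all arities.

Let $\mathbb C$ be the core of $\bA^+$ or $\bA^*$. Then $\mathcal D(\mathbb C)\le\mathbb C$. Suppose that $\bA^+$, respectively $\bA^*$, satisfies a minor condition $\Sigma$, and fix witnesses. In the symbol interpreted by $h$, delete all arguments outside $S(h)$. The resulting condition still holds and implies $\Sigma$. It is balanced, because $S(h_\sigma)=\sigma(S(h))$. The core $\mathbb C$ satisfies it with idempotent operations, so $\mathcal D(\mathbb C)$ satisfies it too. Hence $\mathbb C\le\mathcal D(\mathbb C)$.
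\end{proof}

\begin{lemma}\label{lem:chain}
For the alternating groups we have $\bS(\Alt_n)^*<\bS(\Alt_{n+1})^*$ for all $n\ge5$.
\end{lemma}
\begin{proof}
Let $G$ be $\Alt_n$ or $\Alt_{n+1}$, and suppose that $(S,(f_T)_T)$ witnesses $\Sigma_G$ in $\bS(\Alt_n)^*$. Then $S\subseteq X_G$ is $G$-invariant, and the simple group $G$ acts faithfully on it. So $\Alt_n$ has an orbit $T\subseteq S$ with $|T|>1$. The operation $f_T$ is $\Alt_n$-invariant, contrary to Lemma~\ref{lem:groups}(a). Thus $\bS(\Alt_n)^*$ violates both $\Sigma_{\Alt_n}$ and $\Sigma_{\Alt_{n+1}}$. By Lemmas~\ref{lem:groups}(b) and~\ref{lem:adjoin}(b), it is below $\bS(\Alt_{n+1})^*$.

For strictness we show that $\bS(\Alt_{n+1})^*$ satisfies $\Sigma_{\Alt_n}$. Let $S=X_{\Alt_n}$, and pick one set $T$ from each orbit of nonempty subsets of $S$. Its stabiliser is smaller than $\Alt_{n+1}$, so Lemma~\ref{lem:groups}(c) provides a polymorphism $f_T$ of $\bS(\Alt_{n+1})$ that is invariant under this stabiliser. Setting $f_{gT}=(f_T)_g$ defines a witness.
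\end{proof}

For distinct primes $a,b$, let $\bU_{a,b}$ be the disjoint union of $C_a$ and $C_b$, expanded by the equivalence relation $\sim$ whose classes are the two cycles.

\begin{lemma}\label{lem:U}
$\bU_{a,b}$ satisfies $\Sigma_M$, $\maj$, and $\Sigma_q$ for all primes $q\notin\{a,b\}$. It violates $\Sigma_G$ if $ab$ divides $|G|$ but divides the order of no proper subgroup of $G$.
\end{lemma}
\begin{proof}
Let $t(x,y,z)$ be $z$ if $x=y$ or $x\sim y\not\sim z$, and $x$ otherwise. This is a Maltsev polymorphism, and $t(x,t(x,y,z),z)$ is a majority. For $\Sigma_q$, note that rotations act freely on the proper nonempty subsets $I\subseteq\Z_q$, so we can choose $j(I)\in I$ equivariantly. Send a tuple within one cycle to its average. Send any other tuple $u$ to $u_{j(I)}$, where $I=u^{-1}(C_a)$.

Suppose that $h$ witnesses $\Sigma_G$. Let $X_a\subseteq X_G$ consist of the points whose stabiliser has order prime to $a$, and let $X_b$ be its complement. Stabilisers of points of $X_b$ have order prime to $b$. As $h$ preserves $\sim$, it maps $C_a^{X_a}\times C_b^{X_b}$ into one cycle, say $C_a$; the other case is analogous. An element $g\in G$ of order $a$ fixes no point of $X_a$. So there is a tuple $u$ in this product that is constant on $X_b$ and satisfies $u(gx)=u(x)+1$ on $X_a$. Let $\pi$ add $1$ on $C_a$ and fix $C_b$ pointwise. It is a power of the edge permutation, so it commutes with $h$. Then $h(u)=h(u\circ g)=h(\pi\circ u)=\pi(h(u))$, a contradiction.
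\end{proof}

Let $\mathcal G$ be the set of simple groups $\mathrm{PSL}_2(p)$ for primes $p$ with
\[p\equiv1\pmod{3\cdot11},\qquad p\equiv-1\pmod{7\cdot13},\qquad p\equiv2\pmod5.\]
It is infinite by Dirichlet's theorem. The order $p(p^2-1)/2$ of such a group is divisible by $3\cdot7$ and by $11\cdot13$, but not by $5$. By Dickson's classification~\cite[II.8.27]{Huppert}, every proper subgroup is therefore solvable, of order dividing $p(p-1)$, $p+1$, or $24$. None of these numbers is divisible by $3\cdot7$ or by $11\cdot13$. Lemmas~\ref{lem:U}, \ref{lem:groups}(b), and~\ref{lem:adjoin}(a) give
\begin{equation}\label{eq:upper}
\bU_{3,7}^+\le\bS(G)^+\quad\text{and}\quad\bU_{11,13}^+\le\bS(G)^+\qquad\text{for all }G\in\mathcal G.
\end{equation}

\begin{lemma}\label{lem:large}
Let $\bJ$ be a finite structure above both $\bU_{3,7}^+$ and $\bU_{11,13}^+$. Then $\bJ$ satisfies $\Sigma_G$ for every $G\in\mathcal G$ with $|G|>|J|!$.
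\end{lemma}
\begin{proof}
We first show that every nonempty subuniverse $R\subseteq J^G$ that is invariant under left translation of the coordinates contains a constant tuple.

All coordinate projections of $R$ have the same image $J_0$. Let $\bU$ be $\bU_{3,7}$ or $\bU_{11,13}$, and let $\xi\colon\Pol(\bU^+)\to\Pol(\bJ)$ be a minion homomorphism. For $f\in\Pol(\bU)$ of arity $X$ and $u\in J_0^X$, the minor $f_u$ has arity $J_0$. Put
\[\tilde f(u)=\xi\bigl((J_0,f_u)\bigr)(\mathrm{id}_{J_0})\in J_0.\]
The map $f\mapsto\tilde f$ preserves minors. Given $w\in R^X$, apply the operation $\xi((R,f_w))$ of arity $R$ to the list of all tuples of $R$. The result lies in $R$. Its $g$-th coordinate is $\tilde f(\mathrm{pr}_g\circ w)$, because $\mathrm{pr}_g(R)=J_0$. So $\tilde f$ preserves $R$, and $\bU\le(J_0;R)$.

Pass to a core induced substructure of $(J_0;R)$. By Lemma~\ref{lem:U}, we may now assume that $R$ is a nonempty invariant subuniverse of $K^G$, where $|K|\le|J|$ and $K$ is an idempotent algebra with a Maltsev term, a majority term, and cyclic terms of all prime arities. We use induction on $|K|$. We may assume that $|K|>1$ and that $R$ projects onto $K$. If $K$ has a proper nonzero congruence, apply the induction hypothesis first to the quotient and then to the block obtained.

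So let $K$ be simple. Because of the Maltsev term, each binary projection $R_{g,h}=R_{1,g^{-1}h}$ is $K^2$ or the graph of an automorphism. Let $L$ be the set of all $g$ for which $R_{1,g}$ is the graph of an automorphism $\varphi_g$. For $g,h\in L$ we have $gh\in L$ and $\varphi_{gh}=\varphi_h\varphi_g$. The group formed by the $\varphi_g$ is solvable if $L\ne G$. It is trivial if $L=G$, since $G$ is simple and $|G|>|K|!$. By Lemma~\ref{lem:groups}(e) it fixes some $z\in K$. Then $(z,z)$ lies in all binary projections of $R$. A relation preserved by a majority operation is determined by its binary projections~\cite{BP}, so $(z,\dots,z)\in R$.

We conclude with the local-to-global argument known for cyclic terms (see~\cite{BK}). Let $B$ be a minimal nonempty $G$-invariant subuniverse of the free algebra on $X_G$ in $\cV(\bJ)$. For $u\in J^{X_G}$, the relation $\{(h(u\circ g^{-1}))_{g\in G}\mid h\in B\}$ contains a constant tuple by the above. So the operations $h\in B$ that are constant on the orbit of $u$ form a nonempty $G$-invariant subuniverse, which must be $B$. As $u$ was arbitrary, every $h\in B$ witnesses $\Sigma_G$.
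\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:adjoin}(c), all structures in Lemma~\ref{lem:chain} and in~\eqref{eq:upper} represent elements of $\PD$. Lemma~\ref{lem:chain} gives the ascending chain. Suppose that $\bJ$ is a least upper bound of $\bU_{3,7}^+$ and $\bU_{11,13}^+$ in $\PD$ or in $\PF$. By~\eqref{eq:upper}, $\bJ\le\bS(G)^+\le\bS(G)$ for all $G\in\mathcal G$. So $\bJ$ violates $\Sigma_G$ for all these groups, contrary to Lemma~\ref{lem:large}.
\end{proof}

\section{Concluding remarks}
The top of $\PD$ is now known down to the fourth layer, while Theorem~\ref{thm:order} shows that the poset as a whole is less regular than its restriction to unions of cycles. We leave the following questions open.
\begin{enumerate}
\item What are the lower covers of $W$ in $\PD$ and in $\PF$?
\item What are the lower covers of the structures $\bS(G)$ in $\PF$? Together with Theorem~\ref{thm:fin}, an answer would give the whole fourth layer of $\PF$.
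\item Do any two digraphs have a greatest lower bound in $\PD$?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BP} K.~A. Baker and A.~F. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. \emph{Math. Z.} 143, 1975.
\bibitem{BBKO} L.~Barto, J.~Bul\'in, A.~Krokhin, and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), 2021.
\bibitem{BKap} L.~Barto and M.~Kapytka. Multisorted Boolean clones determined by binary relations up to minion homomorphisms. \emph{Algebra Universalis}, 2025.
\bibitem{BK} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Log. Methods Comput. Sci.} 8(1), 2012.
\bibitem{BOP} L.~Barto, J.~Opr\v{s}al, and M.~Pinsker. The wonderland of reflections. \emph{Israel J. Math.} 223(1):363--398, 2018.
\bibitem{BS} M.~Bodirsky and F.~Starke. Maximal digraphs with respect to primitive positive constructability. \emph{Combinatorica} 42(6):997--1010, 2022.
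\bibitem{BSV} M.~Bodirsky, F.~Starke, and A.~Vucaj. Smooth digraphs modulo primitive positive constructability and cyclic loop conditions. \emph{Internat. J. Algebra Comput.}, 2021. arXiv:1906.05699.
\bibitem{BV} M.~Bodirsky and A.~Vucaj. Two-element structures modulo primitive positive constructability. \emph{Algebra Universalis} 81, 2020.
\bibitem{BDJN} J.~Bul\'in, D.~Deli\'c, M.~Jackson, and T.~Niven. A finer reduction of constraint problems to digraphs. \emph{Log. Methods Comput. Sci.} 11(4), 2015.
\bibitem{CEJN} C.~Carvalho, L.~Egri, M.~Jackson, and T.~Niven. On Maltsev digraphs. \emph{Electron. J. Combin.} 22(1):P1.47, 2015.
\bibitem{HM} J.~Hagemann and A.~Mitschke. On $n$-permutable congruences. \emph{Algebra Universalis} 3, 1973.
\bibitem{Huppert} B.~Huppert. \emph{Endliche Gruppen I}. Springer, 1967.
\bibitem{Jonsson} B.~J\'onsson. On the representation of lattices. \emph{Math. Scand.} 1, 1953.
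\bibitem{Kazda} A.~Kazda. Maltsev digraphs have a majority polymorphism. \emph{European J. Combin.} 32, 2011.
\bibitem{MM} M.~Mar\'oti and R.~McKenzie. Existence theorems for weakly symmetric operations. \emph{Algebra Universalis} 59, 2008.
\bibitem{MS} S.~Meyer and F.~Starke. Finite simple groups in the primitive positive constructability poset. arXiv:2409.06487, 2024.
\bibitem{Olsak} R.~Ol\v{s}\'ak. Products of Boolean clones up to minion homomorphisms. arXiv:2610.12484, 2026.
\bibitem{VZ} A.~Vucaj and D.~Zhuk. Submaximal clones over a three-element set up to minor-equivalence. \emph{Algebra Universalis}, 2024. arXiv:2304.12807.
\end{thebibliography}

\end{document}
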